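\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Rop}{\mathcal R_{\rm op}}
\newcommand{\RF}{\mathcal R_{\rm F}}
\newcommand{\D}{\mathsf D}
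\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{Sharp Minimax Rates for Bandable Covariance Matrix Estimation\\ under Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Li found the minimax rates for estimating bandable covariance matrices under $\rho$-zero-concentrated differential privacy. Their bounds have polylogarithmic gaps for the row-tail class $\cG_\alpha$ and the pointwise-decay class $\cH_\alpha$, and need a side condition for the separated-block class $\cF_\alpha$. We decide when their rates hold up to constants.

The side condition is unnecessary. Under Frobenius loss the rates are exact for every $\alpha$. Under operator loss, the rate for $\cG_\alpha$ and $\cH_\alpha$ is exact uniformly in the dimension if and only if $\alpha>1/2$. For every $\alpha\le1/2$, new lower bounds exceed it by a factor $\sqrt{\log n}$ along suitable sequences. For $\cH_\alpha$ with $\alpha<1/2$, the rate is nevertheless exact outside a window of dimensions of polylogarithmic width. The upper bounds use a sketched Frank--Wolfe method and a stable convex program that avoids the usual logarithmic cost of clipping.
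\end{abstract}

\section{Introduction}

Covariance matrices of ordered measurements, such as time series and spatial records, are often bandable: their entries decay away from the diagonal. When the records concern individuals, the estimate must also be private. Cai and Li \cite{CL} showed that the resulting loss of accuracy depends on how the decay is imposed. They studied three nested classes $\cH_\alpha\subset\cG_\alpha\subset\cF_\alpha$ under the following notion of privacy \cite{BS}.

\begin{definition}[$\rho$-zCDP]
A randomized algorithm is $\rho$-zCDP if, for any two datasets differing in one record and every $\lambda>1$, the R\'enyi divergence of order $\lambda$ between its two output laws is at most $\rho\lambda$.
\end{definition}

The main results of \cite[Theorems 2.5--2.7]{CL} identify all the exponents. Three of the six combinations of class and loss are determined only up to an unspecified power of $\log(dn/\rho)$, and two others only under an extra hypothesis. The natural conjecture is that all six rates hold up to constants, with no extra hypothesis. We prove this conjecture in all cases but one, and disprove it in that case: operator loss over $\cG_\alpha$ and $\cH_\alpha$ with $\alpha\le1/2$.

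\subsection{Main Contribution}

Table~\ref{tab} compares the results. Throughout, $x=d/(\rho n^2)$.

\begin{table}[ht]
\centering\small
\caption{Status of the rates of \cite{CL}. ``Exact'' means correct up to constants.}\label{tab}
\begin{tabular}{llll}
\hline
Class & Loss & In \cite{CL} & Here\\ \hline
$\cF_\alpha$ & both & exact if $x^{-1}\gtrsim(\log d)^{2\alpha+2}$ & exact\\
$\cG_\alpha$ & Frobenius & polylogarithmic gap & exact\\
$\cG_\alpha,\cH_\alpha$, $\alpha>\frac12$ & operator & polylogarithmic gap & exact\\
$\cH_\alpha$, $\alpha<\frac12$ & operator & polylogarithmic gap & exact outside a window; fails within it\\
$\cG_\alpha$, $\alpha<\frac12$ & operator & polylogarithmic gap & fails within the window; a gap remains\\
$\cG_{1/2},\cH_{1/2}$ & operator & polylogarithmic gap & fails in high dimension; a gap remains\\ \hline
\end{tabular}
\end{table}

The logarithms in the earlier upper bounds come from clipping, from the entropy of the class, from splitting the budget across scales, and from maximizing over blocks. For $\alpha>1/2$ we reduce the local losses to powers of $\log(k/r)$, where $k$ is the block size and $r$ an effective rank. These are bounded at the critical scale and harmless beyond it. For $\alpha<1/2$ the critical ratio $k/r$ is large, and we use a convex program whose sensitivity contains no logarithm at all.

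Two of the losses are real. Rare events can carry all the covariance of a block, and this costs a logarithm when there are few blocks. At $\alpha=1/2$, many scales are equally hard and must share one budget.

\subsection{Related Work}

The non-private rates are due to Cai, Zhang and Zhou \cite{CZZ}, and the dyadic blocks to Cai and Yuan \cite{CY}. To our knowledge, \cite{CL} contains the best previous private bounds for these classes. We use its block decomposition, its lower bounds and its Fisher information inequality. Kumar et al.\ \cite{KPST} and Zhang \cite{Zh} treat exactly sparse covariance matrices under approximate privacy, up to logarithmic factors.

Several of our tools adapt known ideas. Repairing a few bad answers to avoid a union bound comes from \cite{SU,GKM}. Lemma~\ref{lem:power} is a gap-free form of the noisy power method \cite{HP,BDWY}, and Lemma~\ref{lem:query} uses the principle that privacy implies generalization \cite{DFH}. Sketching a matrix potential is standard in semidefinite programming \cite{AK}. Perturbing the solution of a strongly convex program goes back to \cite{CMS}; see \cite{KMV,AKTVZ} for stabilized relaxations and \cite{NTZ} for denoising by projection. Lemma~\ref{lem:test} uses the telescoping of Bernstein polynomials from Nacu and Peres \cite{NP}. Rare events appear in private lower bounds in \cite{BD}.

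\subsection{Organization}

Section~\ref{sec:res} states the model and the results. Sections~\ref{sec:up} and~\ref{sec:low} present the upper and lower bounds, and Section~\ref{sec:disc} lists what remains open. The proofs are in the appendices.

\subsection{Notation}

The constants $c,C$, and those in $\lesssim$ and $\asymp$, may depend on $\alpha$ and on the model constants, but not on $n,d,\rho$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_1$ for the entrywise $\ell^1$ norm. The letter $G$, with or without a subscript, denotes a fresh matrix of independent standard normal entries. A dyadic number is a power of two.

\section{Model, Covariance Classes and Results}\label{sec:res}

\subsection{Statistical model}

We observe independent copies $X_1,\dots,X_n$ of $X\in\R^d$, whose covariance is $\Sigma\preceq M_0I$. Every unit vector $v$ satisfies $\|\ip{v,X-\E X}\|_{\psi_2}\le K$. Taking differences of pairs of observations, we may assume $\E X=0$. We keep the standing regime of \cite{CL}:
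\[
d\gtrsim\log n,\qquad 0<\rho\le1,\qquad x=\frac d{\rho n^2}\to0 .
\]

\subsection{Three covariance classes}

The classes are defined by the following conditions, imposed for all $i\ne j$ and $k\ge1$:
\begin{align*}
\cH_\alpha&:\quad |\Sigma_{ij}|\le M|i-j|^{-\alpha-1};\\
\cG_\alpha&:\quad \textstyle\max_j\sum_{i:|i-j|>k}|\Sigma_{ij}|\le Mk^{-\alpha};\\
\cF_\alpha&:\quad \|\Sigma_{I\times J}\|\le Mk^{-\alpha}\ \text{ whenever }\min J-\max I\ge k .
\end{align*}
Up to a change of $M$, we have $\cH_\alpha\subset\cG_\alpha\subset\cF_\alpha$ \cite[Proposition 2.4]{CL}. Let $\Rop(\cdot)$ and $\RF(\cdot)$ be the minimax risks of $\rho$-zCDP estimators under the losses $\|\hat\Sigma-\Sigma\|^2$ and $d^{-1}\|\hat\Sigma-\Sigma\|_F^2$. The supremum is over all distributions in the model with covariance in the given class.

\subsection{Results overview}

Put
\begin{align*}
\cS&=\max_{1\le k\le d}\min\{k^{-2\alpha},\,k/n\}\asymp n^{-\frac{2\alpha}{2\alpha+1}}\wedge\frac dn,\\
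\cQ&=\max_{1\le k\le d}\min\{k^{-2\alpha},\,\sqrt x\,k^{1/2-\alpha},\,xk^2\},\\
\cW_\gamma&=\max_{1\le k\le d}\min\Big\{k^{-2\alpha},\,\frac{k^2\log^\gamma k}{\rho n^2}\Big\}.
\end{align*}
Up to constants, $\cQ$ is the benchmark $\cQ_{\alpha,d}(x)$ of \cite{CL}. For $\alpha\ge1/2$ it is of order $x^{(2\alpha+1)/(2\alpha+3)}\wedge xd^2$. For $\alpha<1/2$ it is of order $x^{2\alpha/(2\alpha+1)}$ once $d\ge d_*:=(\rho n^2)^{1/(2\alpha+2)}$.

\begin{theorem}[Optimal rates under $\cF_\alpha$]\label{thm:F}
For every $\alpha>0$,
\[
\Rop(\cF_\alpha)\asymp\RF(\cF_\alpha)\asymp\cS+x^{\frac\alpha{\alpha+1}}\wedge xd^2 .
\]
\end{theorem}

\begin{theorem}[Operator norm; $\cG_\alpha,\cH_\alpha$]\label{thm:op}\leavevmode
\begin{enumerate}
\item[(a)] If $\alpha>1/2$, then $\Rop(\cG_\alpha)\asymp\Rop(\cH_\alpha)\asymp\cS+\cQ$.
\item[(b)] If $\alpha<1/2$, then $\cS+\cQ+\cW_1\lesssim\Rop(\cH_\alpha)\lesssim\cS+\cQ+\cW_8$.
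\item[(c)] If $\alpha=1/2$ and $D=\min\{dx^{1/4},x^{-1/4}\}\ge C$, then $\Rop(\cH_\alpha)\gtrsim\cS+\cQ\sqrt{\log D}$.
\item[(d)] If $\alpha\le1/2$, then $\Rop(\cH_\alpha)\lesssim\Rop(\cG_\alpha)\lesssim\cS+\cQ\log^7(e/x)$, and the lower bounds in (b) and (c) hold for $\cG_\alpha$.
\end{enumerate}
In the comparison of the two classes in (d), $M$ is adjusted as in the inclusion $\cH_\alpha\subset\cG_\alpha$.
\end{theorem}

\begin{theorem}[Frobenius norm; $\cG_\alpha,\cH_\alpha$]\label{thm:frob}
For every $\alpha>0$,
\[
\RF(\cG_\alpha)\asymp\RF(\cH_\alpha)\asymp n^{-\frac{2\alpha+1}{2\alpha+2}}\wedge\frac dn+x^{\frac{2\alpha+1}{2\alpha+3}}\wedge xd^2 .
\]
\end{theorem}

\subsection{Discussions}

Theorem~\ref{thm:op} yields the announced dichotomy.

\begin{corollary}\label{cor}
For each of $\cG_\alpha$ and $\cH_\alpha$, the relation $\Rop\asymp\cS+\cQ$ holds throughout the standing regime if and only if $\alpha>1/2$. For $\cH_\alpha$ with $\alpha<1/2$, it holds whenever $d\notin[d_*\lambda^{-8},d_*\lambda^8]$, where $\lambda=\log(\rho n^2)$.
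\end{corollary}

\begin{proof}
For $\alpha<1/2$ take $\rho=1/n$ and $d\asymp(n/\log n)^{1/(2\alpha+2)}$. Then $\cW_1\gtrsim d^{-2\alpha}$, while $\cS+\cQ\lesssim d^{-2\alpha}/\sqrt{\log n}$. For $\alpha=1/2$ take $\rho=1$ and $d\asymp n^{3/2}$. Then $\cS\lesssim\cQ$ and $D\asymp n^{1/8}$. In both cases $\Rop\gtrsim(\cS+\cQ)\sqrt{\log n}$.

It remains to show $\cW_8\lesssim\cQ$ outside the window. Let $f(k)=k^2\log^8k/(\rho n^2)$, and note that $\log k\le\lambda$ for $k\le d$. If $d\le d_*\lambda^{-8}$, then $f(k)\lesssim xk^2$ and $f(k)\le\sqrt x\,k^{1/2-\alpha}$ for all $k\le d$. If $d\ge d_*\lambda^8$, use $\min\{k^{-2\alpha},xk\}\le\cQ$. For $k\le d_*$ we have $f(k)\le xk$. For $k>d_*$ we have $k^{-2\alpha}\le d_*^{-2\alpha}\le xd_*$, so $k^{-2\alpha}\lesssim\cQ$.
\end{proof}

The estimators for Theorems~\ref{thm:F}, \ref{thm:op}(a),(d) and~\ref{thm:frob} use only Gaussian noise, selections among at most $d$ items, and polynomially many convex programs of polynomial size. They involve no search over nets. The estimator for Theorem~\ref{thm:op}(b) is not computationally efficient.

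\section{DP Estimators and Upper Bounds}\label{sec:up}

\subsection{Basic Privacy Mechanisms}

We say that a $\rho'$-zCDP mechanism has \emph{cost} $\rho'$. We use three facts from \cite{BS}. Costs add under adaptive composition. Adding $\sigma G$ to a statistic of Euclidean sensitivity $\Delta$ costs $\Delta^2/(2\sigma^2)$. If scores $q_l$ have sensitivity $\Delta$, choosing $l$ with probability proportional to $e^{\ep q_l/(2\Delta)}$ costs $\ep^2/2$. A quantity computed from earlier outputs is called \emph{public}.

\subsection{Dyadic block structure}

Append zero coordinates so that $d$ is dyadic. For dyadic $k$, cut $[d]$ into intervals of length $k$. Let $\cT_k$ be the union of the blocks $I\times J$ with $I,J$ equal or adjacent. Then $\cT_{d/2}=[d]^2$.

A \emph{family} is a collection of $N\le d/k$ blocks of size $k\times k$ with disjoint row sets and disjoint column sets. The operator norm of a matrix supported on a family is the largest norm of its blocks. Up to transposition, $\cT_k$ consists of two families and the shell $\cT_{2k}\setminus\cT_k$ of three.

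Let $A$ be a block of $\Sigma$ in this shell, and put $a=Mk^{-\alpha}$. Then $\|A\|\le a$ in all three classes. Under $\cG_\alpha$, the block belongs to
\[
\cK(a)=\{A:\text{ every row and column of $A$ has $\ell^1$ norm at most }a\}.
\]
Under $\cH_\alpha$ it also satisfies $\|A\|_F\le a$.

\subsection{Multiscale Block Estimator}

We release a central region $\cT_{k_c}$ densely, treat each shell with a local mechanism, and set the far shells to zero. The local guarantees are as follows. Here $b=2\alpha+2$, and $k$ exceeds a large constant.

\begin{proposition}[Block families under operator loss]\label{prop:op}
Let $A_1,\dots,A_N$ be the blocks of $\Sigma$ in a family, and let $\sqrt{k/n}+k^{-b}\le\tau\le1$. For $a\ge\tau$ put $r=k\wedge(a/\tau)^2$. Define
\begin{enumerate}
\item[(i)] $\Gamma=Nk$ in general;
\item[(ii)] $\Gamma=Nr\log^8(ek/r)$ if every $A_l\in\cK(a)$;
\item[(iii)] $\Gamma=Nr+\log^8k$ if every $\|A_l\|_F\le a$.
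\end{enumerate}
In each case there is a mechanism of cost at most $C\Gamma k^2/(n\tau)^2$. If this bound is at most $1$, then $\max_l\|\hat A_l-A_l\|\le C\tau$ with probability at least $1-Ck^{-b}-n^{-2}$.
\end{proposition}

\begin{proposition}[Row-tail blocks under Frobenius loss]\label{prop:frob}
Let $A\in\cK(a)$ be a $k\times k$ block of $\Sigma$. Let $r\in[k]$ and $\ell=\log(ek/r)$. There is a mechanism of cost at most $Ckr^3\ell^2/(na)^2$ such that
\[
\frac1k\E\|\hat A-A\|_F^2\lesssim\frac{a^2\ell}r+\inf_{u\ge0}\Big(\frac{au}{\sqrt n}+\frac{ke^{-u}}n\Big)+k^{-b}.
\]
\end{proposition}

In case (ii) we repeatedly halve the error. Each halving minimizes a Schatten norm of the residual by Frank--Wolfe steps, using only a private low-rank sketch of the gradient.

In case (iii) we fit a mixture of rank-one matrices. Clipping each rank-one statistic would cost a logarithm, so we clip averages over the mixture instead. This destroys concavity. We restore it by optimizing over distributions on mixtures, with an entropy penalty on their finite marginals.

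The propositions are proved in Appendices~\ref{app:op} and~\ref{app:frob}. Appendix~\ref{app:agg} derives all the upper bounds from them.

\section{Minimax Lower Bounds}\label{sec:low}

Theorems 4.2--4.4 of \cite{CL} give the lower bounds in Theorems~\ref{thm:F} and~\ref{thm:frob}, and the bound $\Rop(\cH_\alpha)\gtrsim\cS+\cQ$. The next two propositions complete the lower bounds in Theorem~\ref{thm:op}. They pass to $\cG_\alpha$ by inclusion.

\begin{proposition}[Rare events]\label{prop:rare}
For every $\alpha>0$, $\Rop(\cH_\alpha)\gtrsim\cW_1$.
\end{proposition}

\begin{proposition}[Competing scales]\label{prop:scales}
If $D=\min\{dx^{1/4},x^{-1/4}\}\ge C$, then $\Rop(\cH_{1/2})\gtrsim\sqrt{x\log D}$.
\end{proposition}

The first construction places the signal on an event of polynomially small probability, where a sub-Gaussian vector may have size $\sqrt{\log k}$. The second is Gaussian. It superposes the low-rank priors of \cite{CL} at about $\log D$ scales, one of which receives only a $1/\log D$ share of the information. The proofs are in Appendix~\ref{app:low}.

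\section{Discussion}\label{sec:disc}

Our results decide when the rates of \cite{CL} are exact uniformly in $(n,d,\rho)$. They do not give the exact operator risk in three cases: $\cG_\alpha$ with $\alpha\le1/2$, the class $\cH_{1/2}$, and $\cH_\alpha$ with $\alpha<1/2$ inside the window of Corollary~\ref{cor}. In particular, we do not know whether a logarithmic factor separates $\cG_\alpha$ from $\cH_\alpha$ when $\alpha<1/2$. All our estimators use $\alpha$, and we do not address the cost of adaptation.

\appendix

\section{Block Families under Operator Loss}\label{app:op}

This section proves Proposition~\ref{prop:op}. If $(a/\tau)^2\ge k$, then (ii) and (iii) follow from (i). So in those cases we assume $r=(a/\tau)^2\le k$.

``With high probability'' (w.h.p.) means with probability at least $1-k^{-b'}$, where $b'$ is any constant fixed in advance. Other constants may depend on $b'$. We put $L=C\log k$ with $C$ large. For $1\le r\le k$ we write $\ell=\log(ek/r)$, and note that $r\ell\ge\log(ek)$.

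For a block $I\times J$ write $Y=X_I$, $Z=X_J$ and $A=\E YZ^\top$. Let $\tilde Y=Y\mathbf 1\{\|Y\|\le C\sqrt k\}$, define $\tilde Z$ likewise, and put $\bar A=n^{-1}\sum_i\tilde Y_i\tilde Z_i^\top$. Its Frobenius sensitivity is at most $Ck/n$. By Lemma~\ref{lem:semi}, $\|\E\bar A-A\|\le e^{-k}$. Lemma~\ref{lem:std}(c) then gives
\begin{equation}\label{eq:emp}
\|\bar A-A\|\le C\tau
\end{equation}
w.h.p. It also gives \eqref{eq:emp} simultaneously over the family with probability $1-n^{-2}$, because $N\le n^2$ and $\sqrt{\log n/n}\lesssim\sqrt{k/n}+k^{-b}$.

\subsection{Dense release and repair}

The \emph{dense release} at accuracy $\theta$ is $\bar A+\theta G/\sqrt k$. It costs $Ck^3/(n\theta)^2$ and is within $3\theta$ of $\bar A$ w.h.p.

\begin{lemma}[Selection]\label{lem:select}
Consider $N$ scores of sensitivity $\Delta$. Let $m\ge0$ be an integer, $\eta>0$ and $0<\beta<1/2$. At cost $Cm\Delta^2\log^2(1/\beta)/\eta^2$ one can select at most $2m$ indices with the following property. If at most $m$ scores exceed $\theta$, then with probability at least $1-\beta$, at most $\beta N$ unselected scores exceed $\theta+\eta$.
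\end{lemma}

\begin{proof}
We may assume $0<2m<N$. Make $2m$ exponential selections without replacement, with $\ep=(2\Delta/\eta)\log(2/\beta^2)$. Call a step bad if more than $\beta N$ remaining scores exceed $\theta+\eta$ and the selected score is at most $\theta$. A step is bad with probability at most $\beta^{-1}e^{-\ep\eta/(2\Delta)}=\beta/2$. If the conclusion fails, at least $m$ steps are bad. Apply Markov's inequality.
\end{proof}

\begin{lemma}[Repair]\label{lem:repair}
Suppose public matrices $B_l$ satisfy $\Pb(\|B_l-\bar A_l\|>\theta)\le k^{-2b}$ for each $l$, where $\theta\ge\tau$. At cost $CNk^2/(n\tau)^2$ they can be modified so that $\max_l\|B_l-\bar A_l\|\le\theta+2\tau$ with probability at least $1-Ck^{-b}$.
\end{lemma}

\begin{proof}
Use the scores $\|B_l-\bar A_l\|$. Put $\delta_t=2^{-t}k^{-b}$ and $\theta_t=\theta+\tau\sum_{j=1}^tj^{-2}$. We maintain that at most $\delta_tN$ scores exceed $\theta_t$. For $t=0$ this fails with probability at most $k^{-b}$, by Markov's inequality.

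At stage $t$, apply Lemma~\ref{lem:select} with $m=\lfloor\delta_tN\rfloor$, $\beta=\delta_t/4$ and $\eta=\tau/(t+1)^2$. Replace each selected $B_l$ by $\bar A_l+\sigma G$, where $\sigma=\tau/(2\sqrt k+2\sqrt{\log(1/\beta)})$. A replacement has error above $\tau$ with probability at most $\beta^2$. Hence more than $\beta N$ of them do so with probability at most $\beta$. The invariant therefore passes to $t+1$ except with probability $2\beta$.

Stop when $\delta_tN<1$. The total cost is at most
\[
\frac{CNk^2}{(n\tau)^2}\sum_t\delta_t\big\{(t+1)^4\log^2(1/\delta_t)+k\big\}\lesssim\frac{Nk^2}{(n\tau)^2}.\qedhere
\]
\end{proof}

Since $\Gamma\ge N$, it now suffices to estimate each $\bar A_l$ within $C\tau$ w.h.p., at the stated total cost. Dense releases do this in case (i).

\subsection{Noisy matrix--vector queries}

Let $p=2k$ and $\D(A)=\left(\begin{smallmatrix}0&A\\A^\top&0\end{smallmatrix}\right)$. For $V\in\R^{p\times s}$ define the norm $\nu(V)=\|V\|_F+\sqrt L\|V\|$.

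An \emph{ideal query} of precision $\omega$ takes a public block and a public $V\ne0$, and returns $\D(\bar A)V+\omega\nu(V)G$. The \emph{real query} first discards each summand $\D(\tilde Y_i\tilde Z_i^\top)V$ whose Frobenius norm exceeds $C\sqrt k\,\nu(V)$. It costs $Ck/(n\omega)^2$ on every dataset.

\begin{lemma}\label{lem:query}
Suppose a mechanism of total cost at most $1$ makes at most $k^{O(1)}$ real queries, with precisions $\omega\ge k^{-O(1)}$. Replacing them by ideal queries changes the joint law of data and output by at most $k^{-b'}$ in total variation.
\end{lemma}

\begin{proof}
For a fixed block and a fixed $V$, Lemma~\ref{lem:semi} shows that a summand is discarded with probability at most $4e^{-L}$. For an adaptive query, generate the earlier outputs instead from the data with $X_i$ replaced by an independent copy. The query is then independent of $X_i$. Given both datasets, the two laws of the earlier outputs have R\'enyi divergence of order two at most $2$. By Cauchy--Schwarz, the real mechanism discards summand $i$ with probability at most $Ce^{-L/2}$.

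Every summand has norm at most $Ck\nu(V)$. Hence the real and ideal Gaussian answers differ in total variation by at most $Cke^{-L/2}/\omega$ on average. Sum over the queries and take $L$ large.
\end{proof}

We therefore analyze accuracy with ideal queries and fixed data. The hypotheses of Lemma~\ref{lem:query} hold for the mechanisms below, applied to one block or one group, because $\tau\ge k^{-b}$.

\begin{lemma}[Low-rank completion]\label{lem:power}
Let $B$ be public, $1\le r\le k$ and $\theta\gtrsim\tau$. At cost $Ck^2r\ell^2/(n\theta)^2$ one can compute $\hat A$ with the following property. If at most $r$ singular values of $\bar A-B$ exceed $\theta$, then $\|\hat A-\bar A\|\le183\,\theta$ w.h.p.
\end{lemma}

\begin{proof}
Let $s=\lceil Cr\ell\rceil\ge\max\{16r,L\}$. If $s>k$, use the dense release. Otherwise put $R=\D(\bar A-B)$ and $\sigma=\theta/\sqrt p$. Start from any $V_0\in\R^{p\times s}$ with orthonormal columns. Query $W_t=RV_{t-1}+\sigma G_t$, and let $V_t$ be an orthonormal basis of its range. Since $\nu(V_t)\le2\sqrt s$, each query costs $Ck^2s/(n\theta)^2$. We make $O(\ell)$ queries.

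Let $U$ contain the $m\le s/8$ eigenvectors of $R$ whose eigenvalues exceed $\theta$ in modulus, so that $RU=U\Lambda$ with $\Lambda$ diagonal. Let $U_\perp$ contain the others. On the kernel of $U^\top RV_{t-1}$, which has dimension at least $s-m$, the matrix $U^\top W_t$ is purely Gaussian. By Lemma~\ref{lem:std}(a), w.h.p.\ at every step $U^\top W_t$ has a right inverse $Q_t$, and
\[
\|Q_t\|\le\frac4{\sigma\sqrt s},\qquad\|U^\top G_t\|\le2\sqrt s,\qquad\|U_\perp^\top W_t\|\le4\theta .
\]
Define
\[
e_t(w)=\min\{\|U_\perp^\top v\|:\ v\in\operatorname{range}V_t,\ U^\top v=w\}.
\]
Taking $v=W_1Q_1w$ gives $e_1(w)\le16\sqrt{p/s}\,\|w\|$.

Suppose $V_ty$ attains $e_t(w)$, so that $\|y\|\le\|w\|+e_t(w)$. Put $y'=y-\sigma Q_{t+1}U^\top G_{t+1}y$. Then $\|y'\|\le9\|y\|$ and $U^\top W_{t+1}y'=\Lambda w$. Hence
\begin{equation}\label{eq:rec}
e_{t+1}(\Lambda w)\le36\theta\,(\|w\|+e_t(w)).
\end{equation}
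Restrict $w$ to the eigenvalues of modulus at least $72\theta$, and let $E_t=\sup e_t(w)/\|w\|$. Then $E_{t+1}\le(1+E_t)/2$, so $E_t\le2$ after $O(\ell)$ steps. By \eqref{eq:rec}, $V=V_{t+1}$ satisfies $\|(I-VV^\top)R\|\le108\theta+72\theta$.

One more query gives $V(RV+\sigma G)^\top$, which is within $183\theta$ of $R$. Add its upper right block to $B$.
\end{proof}

\subsection{Row-tail blocks}

\begin{lemma}[Halving]\label{lem:halve}
There is a constant $\ep>0$ with the following property. Let $\tau\le\Lambda\le a$ and $r=(a/\Lambda)^2\le k$. Suppose $A,A_0\in\cK(a)$, the matrix $A_0$ is public, $\|A-A_0\|\le\Lambda$ and $\|\bar A-A\|\le\ep\Lambda$. At cost $Ck^2r\ell^8/(n\Lambda)^2$ one can compute $A_1\in\cK(a)$ with $\|A-A_1\|\le\Lambda/2$ w.h.p.
\end{lemma}

\begin{proof}
Take $t=\lceil C\ell\rceil$ and $s=\lceil Cr\ell^2\rceil$, with constants depending on $\ep$. If $s>k$, use the dense release at accuracy $\ep\Lambda$ and go to the final projection below. Otherwise let
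\[
\cC=\{B\in\cK(a):\|B-A_0\|\le\Lambda\}\ni A .
\]
For a public $B\in\cC$ put $H=I+\D(\bar A-B)/(6\Lambda)$ and $F=H^{2t}$. The spectrum of $H$ lies in $[1/2,3/2]$ and is symmetric about $1$. Thus $m_i=\Tr H^{2i}$ satisfies $p\le m_i\le m_{i+1}$. Chebyshev's sum inequality gives $m_im_j\le p\,m_{i+j}$.

\emph{A private approximation of $H^tG_0$.}
With high probability, $\|H^iG_j\|_F\le2\sqrt{sm_i}$ and $\|G_j\|\le3\sqrt p$ for all $i,j\le t$, where $G_j\in\R^{p\times s}$. Then
\[
\nu(H^iG_j)^2\lesssim sm_i\big(1+L\min\{1,(9/4)^t/s\}\big).
\]
Here $(9/4)^t/s\le e^{C\ell}/k$. Either this is at most $k^{-1/2}$, or $L\lesssim\ell$. In both cases $\nu(H^iG_j)\le C_1\sqrt{\ell sm_i}$.

For a small constant $\ep'$, use queries to compute
\[
V_0=G_0,\qquad V_{i+1}=HV_i+\omega\nu(V_i)G_{i+1},\qquad\omega=\frac{\ep'}{2C_1^2t\ell\sqrt{sp}} .
\]
Each query has precision $6\Lambda\omega$ and costs $Ck^2r\ell^6/(n\Lambda)^2$. If $\nu(V_j)\le2C_1\sqrt{\ell sm_j}$ for all $j<i$, then
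\[
\nu(V_i-H^iG_0)\le\omega\sum_{j<i}\nu(V_j)\,\nu(H^{i-1-j}G_{j+1})\le\ep'\sqrt{sm_i}.
\]
By induction, $\|V_t-H^tG_0\|_F\le\ep'\sqrt{s\Tr F}$.

\emph{Uniform accuracy of the sketch.}
For $W\in\R^{p\times s}$ let
\[
f(W)=\sup_{B'\in\cC}\big|\ip{\D(A-B'),\,WW^\top/s-F}\big| .
\]
Each matrix $\Delta=\D(A-B')$ has $\|\Delta\|\le2\Lambda$. Its rows have $\ell^1$ norm at most $2a$ and $\ell^2$ norm at most $2\Lambda$. For $h=2\ell\ge2$, interpolation bounds their $\ell^{h/(h-1)}$ norms by $2ar^{-1/h}$.

For $W=H^tG_0$ put $\xi_{ij}=(WW^\top/s-F)_{ij}/\sqrt{F_{ii}F_{jj}}$. Bernstein's inequality gives $\|\xi_{ij}\|_{L^h}\le Ch/\sqrt s$. By symmetry and H\"older's inequality,
\[
\E f(W)\le\E\sup_\Delta\sum_iF_{ii}\sum_j|\Delta_{ij}\xi_{ij}|
\le C\Tr F\,\frac{ah(p/r)^{1/h}}{\sqrt s}\le\ep'\Lambda\Tr F,
\]
once the constant in $s$ is large.

Hence the set of $G'$ with $f(H^tG')\le4\ep'\Lambda\Tr F$ and $\|H^tG'\|_F^2\le4s\Tr F$ has Gaussian measure at least $1/2$. By Lemma~\ref{lem:std}(b), w.h.p.\ $G_0$ is within $\ep'\sqrt s$ of this set. So $V_t$ is within $2\ep'\sqrt{s\Tr F}$ of such a matrix $H^tG'$ in Frobenius norm. Since $\|\Delta\|\le2\Lambda$, we get
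\[
f(V_t)\le C\ep'\Lambda\Tr F\le\ep\Lambda\Tr F .
\]

\emph{Descent.}
Let $B'$ maximize $\ip{\D(B'),V_tV_t^\top}$ over $\cC$. Since $A\in\cC$, the last bound gives $\ip{\D(A-B'),F}\le\ep\Lambda\Tr F$. Put
\[
q=2t+1,\qquad E=-\frac{\D(B'-B)}{6\Lambda},\qquad\phi(\zeta)=\Tr(H+\zeta E)^q .
\]
Writing $B'-B=(\bar A-B)-(\bar A-A)-(A-B')$, we obtain
\[
\phi'(0)\le-q\{\Tr H^q-(1+\ep)\Tr H^{q-1}\}\le-q\{\ep\phi(0)-p(1+3\ep)^q\}.
\]
The last step is checked on each eigenvalue, according to whether it exceeds $1+3\ep$.

We have $\|E\|\le1/3$ and $H+\zeta E\succeq I/2$ for $0\le\zeta\le1$. For $\zeta\le1/q$ it follows that
\[
\phi''(\zeta)\le q^2\|E\|^2\Tr(H+\zeta E)^{q-2}\le2q^2\phi(0).
\]
Replace $B$ by $B+\zeta(B'-B)$ with $\zeta=\ep/(2q)$. The new potential is at most
\[
(1-\ep^2/4)\phi(0)+\tfrac\ep2\,p(1+3\ep)^q .
\]

Start from $B=A_0$, where the potential is at most $p(3/2)^q$. After $O(q)$ steps it is at most $(3p/\ep)(1+3\ep)^q$. The number of eigenvalues of $H$ above $(1+3\ep)^2$ is then at most $(3p/\ep)(1+3\ep)^{-q}\le r$, by the choice of $t$. Thus at most $r$ singular values of $\bar A-B$ exceed $54\ep\Lambda$.

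Apply Lemma~\ref{lem:power}, and let $A_1$ be a point of $\cK(a)$ nearest to its output in operator norm. Then $\|A-A_1\|\le2(183\cdot54+1)\ep\Lambda\le\Lambda/2$ for small $\ep$. The descent made $O(\ell^2)$ queries, which gives the stated cost.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:op}(ii)]
In each block start with $A_0=0$ and $\Lambda=a$, which is valid since $\|A\|\le a$. Apply Lemma~\ref{lem:halve} as long as $\Lambda\ge C\tau/\ep$, with $C$ from \eqref{eq:emp}. The costs increase geometrically, and their sum is at most $Ck^2r\log^8(ek/r)/(n\tau)^2$. Finish with Lemma~\ref{lem:repair}.
\end{proof}

\subsection{Pointwise-decay blocks}

Split the family into at most $1+N/k$ groups of at most $k$ blocks. Since $\log^8k\lesssim k$, it suffices to treat one group. So assume $N\le k$, and put $s_0=\lceil L^3\rceil\le k$.

Suppose first that $N\sqrt r<s_0$. At most $r$ singular values of $A_l$ exceed $\tau$. By \eqref{eq:emp}, Lemma~\ref{lem:power} applies to each block with $B=0$ and $\theta=C\tau$. The total cost is acceptable because $Nr\ell^2\lesssim\log^8k$.

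Assume from now on that $N\sqrt r\ge s_0$. Let $A$ be the block diagonal matrix formed by the $A_l$, and let $Y,Z\in\R^{Nk}$ be the concatenated subvectors of $X$.

\emph{Mixtures.}
Let $\Theta$ be the set of pairs $(u,v)$ of vectors with norm at most $2$ and entries in $k^{-1/2}\mathbb Z$, supported on the rows and the columns of a single block. A volume bound gives $\log|\Theta|\le Ck$. Let $\cP$ be the set of probability distributions $\pi$ on $\Theta$ such that
\[
\E_\pi uu^\top\preceq\frac2{s_0}I,\qquad\E_\pi vv^\top\preceq\frac2{s_0}I,
\]
and put $F(\pi)=\E_\pi uv^\top$.

Let $\cC$ be the set of block diagonal matrices with nuclear norm at most $1$ and operator norm at most $1/s_0$. Then $\cC\subset F(\cP)$. To see this, take a blockwise singular value decomposition. Pick each singular pair with probability equal to its singular value, and pick $(0,0)$ otherwise. Then round all coordinates in the chosen block to $k^{-1/2}\mathbb Z$, independently and without bias. Rounding adds at most $1$ to each norm and at most $I/(4k)$ to each second moment.

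\begin{lemma}[Clipped statistic]\label{lem:test}
For dyadic $j\ge1$ there are functions $h_j:\Theta^j\times\R^d\to\R$, not depending on the distribution of $X$, with $|h_j|\le Cj^{-2/3}$. The statistic
\[
h_\pi(X)=\sum_j\E_{\pi^{\otimes j}}h_j(\cdot\,;X)
\]
satisfies $|\E h_\pi(X)-\ip{A,F(\pi)}|\le k^{-b}$ for every $\pi\in\cP$.
\end{lemma}

\begin{proof}
Let $\xi=\ip{u,Y}\ip{v,Z}$. For $i\ge0$ put $S_i(z)=2^{-i}\min\{(z-2^i+1)_+,2^i\}\in[0,1]$, so that $z_+=\sum_i2^iS_i(z)$. Fix a nondecreasing $C^2$ function $g$ on $[0,\infty)$ that equals the identity on $[0,1]$ and is constant on $[2,\infty)$. Put $\ep_i=C_28^{-i}$ and $g_i(z)=\ep_ig(z/\ep_i)$. Define
\[
h_\pi(X)=\sum_{i\ge0}2^i\big\{g_i(\E_\pi S_i(\xi))-g_i(\E_\pi S_i(-\xi))\big\}.
\]
This function is bounded by a constant.

\emph{Bias.}
The seminorm $y\mapsto(\E_\pi\ip{u,y}^6)^{1/6}$ has bounded Gaussian mean. On the unit ball it is at most $(32/s_0)^{1/6}\le2/\sqrt L$. The same holds with $v$ in place of $u$. By Lemma~\ref{lem:semi} and Cauchy--Schwarz, $\E_\pi|\xi|^3\le C$ with probability at least $1-4e^{-L}$.

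On this event $\E_\pi S_i(\pm\xi)\le\ep_i$ for all $i$, provided $C_2$ is large. Hence $h_\pi(X)=\E_\pi\xi$ there. Since $\E_\pi\xi$ has mean $\ip{A,F(\pi)}$ and bounded second moment, the bias is at most $Ce^{-L/2}\le k^{-b}$.

\emph{Representation.}
For $z>0$ and $z'\ge0$,
\begin{equation}\label{eq:taylor}
|g_i(z')-g_i(z)-g_i'(z)(z'-z)|\le C(z'-z)^2/z .
\end{equation}
For $z\le4\ep_i$ this follows from $|g_i''|\le C/\ep_i$. For $z>4\ep_i$ the left side vanishes unless $z'<z/2$, and it is always at most $C\ep_i$.

Evaluate $S=S_i(\pm\xi)$ on independent draws from $\pi$. Let $\bar S_j$ be the mean of the first $j$ values, and $\bar S_T$ the mean over an index set $T$. Telescoping and the law of large numbers give
\[
g_i(\E_\pi S)=\E_\pi g_i(\bar S_{8^i})+\sum_{j\ge8^i\ \rm dyadic}\E_\pi\Big[g_i(\bar S_{2j})-\operatorname*{average}_{T\subset[2j],\,|T|=j}g_i(\bar S_T)\Big].
\]
The first integrand is at most $C8^{-i}$. For a uniformly random $T$, the variable $\bar S_T$ has mean $\bar S_{2j}$ and variance at most $\bar S_{2j}/j$. By \eqref{eq:taylor}, the bracket is therefore at most $C/j$ in absolute value, for every value of the draws.

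Collect the terms that use exactly $j$ draws into $h_j$. Then $|h_j|\le Cj^{-1}\sum_{i:8^i\le j}2^i\le Cj^{-2/3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:op}(iii)]
For a probability measure $\Pi$ on $\cP$, put
\[
F(\Pi)=\int F(\pi)\,d\Pi,\qquad\Pi_j=\int\pi^{\otimes j}\,d\Pi,\qquad\Omega(\Pi)=\sum_{j\ \rm dyadic}j^{-7/6}\operatorname{Ent}(\Pi_j),
\]
where $\operatorname{Ent}$ is Shannon entropy. The function $\Omega$ is concave, and $0\le\Omega\le Ck$. Let $\bar h_\pi=n^{-1}\sum_ih_\pi(X_i)$ and $\Lambda=2Na^2/\tau=2Nr\tau$. Let $\hat\Pi$ maximize
\[
\int\bar h_\pi\,d\Pi-\frac\Lambda2\|F(\Pi)\|_F^2+\frac\tau k\,\Omega(\Pi).
\]
A maximizer exists by weak compactness and continuity, and $\hat F=F(\hat\Pi)$ is unique by strict concavity. Release $B=\Lambda\hat F+\tau G/\sqrt k$, with noise in the diagonal blocks only.

\emph{Privacy.}
Let $\Pi,\Pi'$ be maximizers for adjacent datasets, and put $U^2=\sum_jj^{-7/6}\|\Pi_j-\Pi_j'\|_1^2$. By Pinsker's inequality, the entropy of the midpoint of two laws $P,Q$ exceeds their average entropy by at least $\|P-Q\|_1^2/8$. Compare each maximizer with $(\Pi+\Pi')/2$ and add the two inequalities. This gives
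\[
\Lambda\|F(\Pi)-F(\Pi')\|_F^2+\frac\tau kU^2\le\frac Cn\sum_jj^{-2/3}\|\Pi_j-\Pi_j'\|_1\le\frac{CU}n .
\]
The last step is Cauchy--Schwarz, since $j^{-4/3+7/6}$ is summable over dyadic $j$. Hence $U\le Ck/(n\tau)$, and $\Lambda\hat F$ has squared sensitivity at most $C\Lambda k/(n^2\tau)\asymp Nrk/n^2$. Releasing $B$ costs $CNrk^2/(n\tau)^2$.

\emph{Accuracy.}
By Hoeffding's inequality and a union bound over $\Theta^j$, the empirical mean of $h_j$ is uniformly within $Cj^{-2/3}\sqrt{jk/n}$ of its expectation, except with probability $e^{-jk}$. Summing over $j$ and using Lemma~\ref{lem:test}, we get w.h.p.
\[
\sup_{\pi\in\cP}|\bar h_\pi-\ip{A,F(\pi)}|\le C\tau .
\]

Put $E=A-\Lambda\hat F$. Move $\hat\Pi$ infinitesimally toward a point mass. Optimality, together with the concavity and range of $\Omega$, gives $\ip{E,F'-\hat F}\le C\tau$ for all $F'\in\cC$. Let $\kappa=\sup_{F'\in\cC}\ip{E,F'}$, which is the mean of the $s_0$ largest singular values of $E$. Thus
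\[
\kappa\le\ip{E,\hat F}+C\tau .
\]

Write $A=A'+A''$, where $A'$ contains the singular values above $\tau$. The nuclear norm of $A'$ is at most $Na^2/\tau=\Lambda/2$. Also $\|A'\|\le a\le\Lambda/(2s_0)$, because $N\sqrt r\ge s_0$. Hence $2A'/\Lambda\in\cC$, and
\[
\ip{E,\hat F}=\frac{\ip{E,A'}}\Lambda+\frac{\ip{E,A''-E}}\Lambda\le\frac\kappa2+\frac{\|A''\|_F^2}{4\Lambda}\le\frac\kappa2+\frac\tau8 .
\]
So $\kappa\le C\tau$. By \eqref{eq:emp} and the bound on the Gaussian noise, w.h.p.\ the matrices $\bar A_l-B_l$ have at most $s_0$ singular values above $C\tau$ in total.

\emph{Completion.}
Apply Lemma~\ref{lem:select} to the scores $\|\bar A_l-B_l\|$, with $m=s_0$, $\eta=\tau$ and $\beta=k^{-b'}<1/N$. With high probability, every unselected block has error at most $C\tau$. Apply Lemma~\ref{lem:power} with rank parameter $s_0$ to the at most $2s_0$ selected blocks. These two steps cost at most $Cs_0^2k^2\log^2k/(n\tau)^2\lesssim k^2\log^8k/(n\tau)^2$.

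Finally, apply Lemma~\ref{lem:repair} to the whole family.
\end{proof}

\section{Row-Tail Blocks under Frobenius Loss}\label{app:frob}

\begin{proof}[Proof of Proposition~\ref{prop:frob}]
\emph{Truncation.}
Let $\|y\|_{(r)}$ be the Euclidean norm of the $r$ largest coordinates of $y$ in absolute value. Its Gaussian mean is at most $C\sqrt{r\ell}$. Put $W=YZ^\top$ if $\|Y\|_{(r)}^2$ and $\|Z\|_{(r)}^2$ are both at most $Cr\ell$, and $W=0$ otherwise. Let $\bar W$ be the sample mean of $W$. Lemma~\ref{lem:semi} and $r\ell\ge\log(ek)$ give $\|\E W-A\|_F^2\le k^{-b}$.

When $W\ne0$, we have $\|Y\|^2,\|Z\|^2\le Ck\ell$, and all but $r$ coordinates of each vector have square at most $C\ell$. Treat the exceptional rows and columns separately. For weights $w_{ij}\in[0,1]$ with sum at most $3kr$, this gives
\begin{equation}\label{eq:top}
\sum_{ij}w_{ij}W_{ij}^2\le Ckr\ell^2 .
\end{equation}

\emph{The mechanism.}
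Let $\lambda=a/r$. Define an even function $\psi$ by $\psi(0)=\psi'(0)=0$ and
\[
\psi''(z)=1+\frac{\lambda\,\mathbf 1\{|z|\le\lambda\}}{|z|+\lambda r/k}.
\]
Then $|\psi'(z)-z|\le\lambda\ell$. Let $\hat F$ maximize $\ip{\bar W,F}-\sum_{ij}\psi(F_{ij})$ over the ball $\|F\|_1\le ka$, which contains $A$. Let $\hat A$ be the Euclidean projection of $\hat F+\lambda G$ onto this ball.

\emph{Privacy.}
Let $F,F'$ be the maximizers for adjacent datasets, and put
\[
w_{ij}=\min\{1,\ (|F_{ij}|+|F_{ij}'|)/\lambda+r/k\}.
\]
These weights sum to at most $3kr$, and $\psi''\ge1/w_{ij}$ between $F_{ij}$ and $F'_{ij}$. The two optimality conditions give
\[
\sum_{ij}\frac{(F_{ij}-F'_{ij})^2}{w_{ij}}\le\ip{\bar W-\bar W',F-F'}.
\]
By Cauchy--Schwarz, \eqref{eq:top} and $w_{ij}\le1$, we get $\|F-F'\|_F^2\le Ckr\ell^2/n^2$. Dividing by $\lambda^2$ gives the stated cost.

\emph{Accuracy.}
If $\|\Delta\|_1\le2ka$, then for every matrix $E$ and every $z\ge0$,
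\begin{equation}\label{eq:soft}
\ip{E,\Delta}\le2kaz+\|(|E|-z)_+\|_F\|\Delta\|_F ,
\end{equation}
where the positive part is taken entrywise. Optimality gives
\[
\|\hat F-A\|_F^2\le\ip{\bar W-A,\hat F-A}+2ka\lambda\ell .
\]
Apply \eqref{eq:soft} with $E=\bar W-\E W$ and $z=Cu/\sqrt n$. Bernstein's inequality gives $\E(|E_{ij}|-z)_+^2\lesssim e^{-u}/n$. Hence
\[
\E\|\hat F-A\|_F^2\lesssim ka\lambda\ell+kau/\sqrt n+k^2e^{-u}/n+k^{-b}.
\]
Similarly, $\|\hat A-\hat F\|_F^2\le\ip{\lambda G,\hat A-\hat F}$. Using \eqref{eq:soft} with $z=\lambda\ell$ gives
\[
\E\|\hat A-\hat F\|_F^2\lesssim ka\lambda\ell+k^2\lambda^2e^{-\ell}\lesssim ka^2\ell/r .\qedhere
\]
\end{proof}

\section{Dyadic Aggregation}\label{app:agg}

For small $d$ we use the \emph{unstructured estimator}. It discards observations of norm above $C\sqrt d$ and applies the Gaussian mechanism to the sample covariance. Since $d\gtrsim\log n$, its bias is at most $1/n$ for large $C$. By Lemma~\ref{lem:std}, its risk under either loss is $O(d/n+xd^2)$ when $d\lesssim n$.

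\subsection{Operator Loss}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:F} and~\ref{thm:op}]
Let $\mathcal R$ be the claimed bound, and let $\tau^2=C_0\mathcal R$ with $C_0$ large. We may assume that $\tau$ is small, since the zero estimator has bounded risk. Let $k_+$ be the smallest dyadic $k$ with $k^{-\alpha}\le\tau$, or $d/2$ if that is smaller. Summing over shells shows that the part of $\Sigma$ outside $\cT_{k_+}$ has norm $O(\tau)$. We estimate it by zero.

For $k\le k_+$ we have $k^{-2\alpha}>4^{-\alpha}\tau^2$. So $k^{-2\alpha}$ is not the smallest term in the minima that define the rates entering $\mathcal R$. In particular $k/n\le\cS$. For $\cF_\alpha$ we also get $xk^2\lesssim\mathcal R$, because
\[
x^{\alpha/(\alpha+1)}\wedge xd^2\asymp\max_{k\le d}\min\{k^{-2\alpha},xk^2\}.
\]
For the other two classes, let $k_0\asymp x^{-1/(2\alpha+3)}$ be dyadic. For $k\le k_+$ we get
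\begin{equation}\label{eq:scales}
xk^2\lesssim\cQ\quad\text{if }k\le k_0,\qquad\qquad xk^{1-2\alpha}\lesssim\cQ^2\quad\text{if }k\ge k_0 .
\end{equation}
In case (b) we also get $k^2\log^8k/(\rho n^2)\le\cW_8$.

\emph{Center.}
Put $k_c=k_+$ for $\cF_\alpha$, and $k_c=k_0\wedge k_+$ otherwise. If $k_c=d/2$, the unstructured estimator has risk $O(\mathcal R)$ and we are done. Otherwise $k_c$ is large and
\begin{equation}\label{eq:kc}
k_c^{-2\alpha-1}\lesssim\tau^2 .
\end{equation}
Indeed, either $k_c^{-\alpha}\le\tau$, or $k_c=k_0<d/2$ and $\cQ\gtrsim k_0^{-2\alpha-1}$.

Release $\cT_{k_c}$ by Proposition~\ref{prop:op}(i), at accuracy $\tau+\sqrt{k_c/n}+k_c^{-b}\lesssim\tau$. The cost is at most $C\rho xk_c^2/\tau^2\le C\rho/C_0$.

\emph{Shells.}
For $\cG_\alpha$ and $\cH_\alpha$ there remain the dyadic scales $k_0\le k<k_+$. At scale $k$ use the accuracy
\[
\tau_k=w_k\tau+\sqrt{k/n}+k^{-b},
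\]
with weights satisfying $\sum_kw_k\lesssim1$. Then $\sum_k\tau_k\lesssim\tau$. If $a=Mk^{-\alpha}<\tau_k$, output zero. Otherwise apply Proposition~\ref{prop:op}, with $N\le d/k$ and $r\lesssim k^{-2\alpha}/(w_k\tau)^2$. Let $\rho_k$ be the cost at scale $k$, and let $\ep>0$ be small.

In case (a), use part (ii) with $w_k=y^{-\ep}$, where $y=k/k_0$. We have $r\log^8(ek/r)\lesssim k^\ep r^{1-\ep}$ and $\tau^2\gtrsim C_0k_0^{-2\alpha-1}\asymp C_0xk_0^2$. Hence $r\lesssim k_0y^{-2\alpha+2\ep}$, and
\[
\frac{\rho_k}\rho\lesssim\frac{xk^{1+\ep}r^{1-\ep}}{(w_k\tau)^2}\lesssim C_0^{-1}y^{1+3\ep-(2\alpha-2\ep)(1-\ep)}.
\]
The exponent is negative for small $\ep$, because $\alpha>1/2$.

In case (b), use part (iii) with $w_k=(k/k_+)^\ep$ and $4\ep<1-2\alpha$. Then
\[
\frac{\rho_k}\rho\lesssim\frac{xk^{1-2\alpha}}{(w_k\tau)^4}+\frac{k^2\log^8k}{\rho n^2(w_k\tau)^2}.
\]
Both terms increase geometrically in $k$. By \eqref{eq:scales}, their sum over the scales is $O(\cQ^2/\tau^4+\cW_8/\tau^2)=O(1/C_0)$.

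In case (d), $\tau^2\ge\cQ\ge x$, so $\log k_+\lesssim\log(e/x)$. Use part (ii) with $w_k=1/\log(e/x)$. By \eqref{eq:scales},
\[
\sum_k\frac{\rho_k}\rho\lesssim\frac{\cQ^2\log^{13}(e/x)}{\tau^4}\lesssim\frac1{C_0}.
\]

\emph{Conclusion.}
For large $C_0$ the total cost is at most $\rho$. By \eqref{eq:kc} and $\cS\ge1/n$, the total failure probability is $O(k_c^{-b}+n^{-2}\log d)=O(\tau^2)$. On the success event the assembled matrix has error $O(\tau)$. Replace it by a nearest point of $\{0\preceq S\preceq M_0I\}$ in operator norm. This at most doubles the error and makes the loss bounded. The risk is therefore $O(\tau^2)$.

The bounds for $\cG_\alpha$ apply to $\cH_\alpha$ by inclusion. The Frobenius bound in Theorem~\ref{thm:F} follows from $\RF\le\Rop$.
\end{proof}

\subsection{Frobenius Loss}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:frob}]
It suffices to treat $\cG_\alpha$. Put $k_1=n^{1/(2\alpha+2)}$. Let $k_0$ be the largest dyadic number at most $k_1\wedge cx^{-1/(2\alpha+3)}$, with $c$ small. If $k_0\ge d/2$, use the unstructured estimator. Otherwise both $k_0^{-2\alpha-1}$ and $(k_1\wedge d)/n$ are bounded by a constant times the claimed rate.

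Release the blocks $\bar A$ of $\cT_{k_0}$ by the Gaussian mechanism, sharing the budget $\rho/2$ equally. Their contribution to the normalized risk is
\[
O(k_0/n+xk_0^2+e^{-k_0})=O(k_0^{-2\alpha-1}).
\]

At scale $k=yk_0$, let $r=\lfloor k_0y^{-\alpha}\rfloor$. If $r=0$, output zero. This contributes at most $Ca^2\lesssim k_0^{-2\alpha-1}y^{-\alpha}$. Otherwise apply Proposition~\ref{prop:frob} to each block, and note that $\ell\lesssim\log(ey)$. The cost of the scale is at most
\[
C\rho\,xk_0^{2\alpha+3}y^{-\alpha}\log^2(ey).
\]
For small $c$, these costs sum to at most $\rho/2$.

The term $a^2\ell/r$ is $O(k_0^{-2\alpha-1}y^{-\alpha}\log(ey))$. In the infimum take $u=0$ for $k\le k_1$, and $u=(\alpha+1)\log(k/k_1)$ for $k>k_1$. The resulting terms sum to $O((k_1\wedge d)/n)$. Adding the contributions of the disjoint shells proves the bound.
\end{proof}

\section{Proof of the Minimax Lower Bounds}\label{app:low}

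We use the following result \cite[Lemma D.3]{CL}. Let $T$ be a $\rho$-zCDP function of $m$ independent observations from a smooth parametric model, such as a nondegenerate Gaussian one. Let $I(\theta)$ be the Fisher information of one observation and $I_T(\theta)$ that of $T$. Then
\begin{equation}\label{eq:fisher}
\Tr I_T(\theta)\le(e^{2\rho}-1)m^2\|I(\theta)\|\le C\rho m^2\|I(\theta)\| .
\end{equation}

Give the coordinates of $\theta$ independent priors with squared-cosine densities. Let $U$ be a set of coordinates whose priors are supported on the same interval $[-w,w]$. The van Trees inequality \cite{GL} in each coordinate, followed by Cauchy--Schwarz, gives
\begin{equation}\label{eq:vt}
\E\sum_{u\in U}(\hat\theta_u-\theta_u)^2\ge\frac{|U|^2}{\sum_{u\in U}\E(I_T)_{uu}+C|U|/w^2}
\end{equation}
for every estimator $\hat\theta$ based on $T$.

\subsection{Rare events}

\begin{proof}[Proof of Proposition~\ref{prop:rare}]
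Up to constants, it suffices to consider $3\le k\le d/2$. Put
\[
L=\log k,\qquad w=\sqrt{L/k},\qquad p=\min\Big\{\frac{k^{-\alpha}}L,\ \frac k{n\sqrt{\rho L}}\Big\}.
\]
Let $\eta\sim\mathrm{Bernoulli}(p)$, a uniform sign $\varsigma$, and $g\sim N(0,I_k)$ be independent. For $\theta\in[-w,w]^k$ define
\[
Y=\varsigma(g+\eta\theta),\qquad Z=\varsigma\eta w\mathbf 1_k,\qquad X=c\,(Y,Z,0).
\]
Then $X$ is centered, and
\[
\E YY^\top=I+p\theta\theta^\top,\qquad\E YZ^\top=pw\theta\mathbf 1_k^\top,\qquad\E ZZ^\top=pw^2\mathbf 1_k\mathbf 1_k^\top .
\]
The off-diagonal entries are at most $pL/k\le k^{-\alpha-1}$, and they lie within distance $2k$ of the diagonal. The non-Gaussian part of $(Y,Z)$ has squared norm at most $2\eta L$, and $\E e^{\alpha\eta L}\le1+pk^\alpha\le2$. So for a small constant $c$ the law of $X$ belongs to the model, with $\Sigma\in\cH_\alpha$.

Given an estimator $\hat\Sigma$, put $\hat\theta=\hat\Sigma_{YZ}\mathbf 1_k/(c^2pwk)$. Then
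\[
\|\hat\Sigma-\Sigma\|^2\ge c^4p^2L\|\hat\theta-\theta\|^2 .
\]
Condition on all the $\eta_i$ and $\varsigma_i$, and on the observations with $\eta_i=0$. Their joint law does not depend on $\theta$. Conditionally, $\hat\theta$ is a $\rho$-zCDP function of $m=\sum_i\eta_i$ independent $N(\theta,I_k)$ vectors. By \eqref{eq:fisher}, \eqref{eq:vt} and Jensen's inequality,
\[
\E\|\hat\theta-\theta\|^2\gtrsim\frac{k^2}{\rho\,\E m^2+k^2/L}\gtrsim L .
\]
The last step uses $\rho\,\E m^2\le\rho(np)^2+\rho np\lesssim k^2/L$. The risk is therefore at least a constant times $p^2L^2=\min\{k^{-2\alpha},k^2\log k/(\rho n^2)\}$.
\end{proof}

\subsection{Competing scales}

\begin{proof}[Proof of Proposition~\ref{prop:scales}]
Let $J=\log D$, and let $d'$ be the largest dyadic number at most $d$. Consider the dyadic scales
\[
x^{-1/4}\le k\le\frac{\min\{d,x^{-1/2}\}}{4\sqrt J}.
\]
Their number is of order $J$. For each of them choose a dyadic $r_k\in[1,k]$ with $r_k\asymp1/(k\sqrt{xJ})$.

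Split each dyadic interval of length $2k$ in $[d']$ into its halves $I$ and $I'$. Split $I'$ into $r_k$ equal groups. For $i\in I$ and a group $T\subset I'$, put
\[
E_u=\frac{e_i\mathbf 1_T^\top+\mathbf 1_Te_i^\top}{\sqrt{2k/r_k}},\qquad u=(i,T).
\]
Let $U_k$ be the set of these indices, so that $|U_k|=d'r_k/2$. Over all the scales, the matrices $E_u$ have disjoint supports, zero diagonal and unit Frobenius norm.

Let $X\sim N(0,\Sigma)$, where
\[
\Sigma=c\Big(I+\sum_u\theta_uE_u\Big),\qquad|\theta_u|\le w_k=\frac{c}{k\sqrt{r_k}}\quad\text{for }u\in U_k .
\]
The scale-$k$ part of the sum has entries at most $ck^{-3/2}$, within distance $2k$ of the diagonal. Its norm is at most $ck^{-1/2}$. For small $c$, the matrix $\Sigma$ is therefore in $\cH_{1/2}$, satisfies the model bounds, and has eigenvalues in $[c/2,3c/2]$. The Fisher information $\frac{c^2}2\Tr(\Sigma^{-1}E_u\Sigma^{-1}E_v)$ then has bounded operator norm.

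Fix a $\rho$-zCDP estimator $\hat\Sigma$. By \eqref{eq:fisher}, some scale $k$ satisfies
\[
\sum_{u\in U_k}\E(I_{\hat\Sigma})_{uu}\lesssim\frac{\rho n^2}J\asymp\frac{|U_k|}{w_k^2}.
\]
Put $\hat\theta_u=\ip{\hat\Sigma,E_u}/c$. Then \eqref{eq:vt} gives
\[
\E\sum_{u\in U_k}(\hat\theta_u-\theta_u)^2\gtrsim|U_k|w_k^2\asymp d/k^2 .
\]

On each of the $d'/(2k)$ intervals, these coordinates describe the projection of the symmetrized block $I\times I'$ onto the span of $r_k$ group indicators. That projection has rank at most $r_k$. Hence the sum is at most $C(d/k)r_k\|\hat\Sigma-\Sigma\|^2$. It follows that
\[
\E\|\hat\Sigma-\Sigma\|^2\gtrsim\frac1{kr_k}\asymp\sqrt{xJ}.
\]
Since $\cQ\le\sqrt x$ at $\alpha=1/2$, this also proves Theorem~\ref{thm:op}(c).
\end{proof}

\section{Auxiliary Results}

The first lemma follows from the tail form of generic chaining and the majorizing measure theorem \cite[Theorems 8.5.5 and 8.6.1]{V}, applied to the dual ball of the seminorm.

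\begin{lemma}\label{lem:semi}
Let $Y$ be a centered random vector with sub-Gaussian norm at most $K$, let $\mathsf N$ be a seminorm, and let $g$ be standard normal. With probability at least $1-2e^{-u^2}$,
\[
\mathsf N(Y)\le CK\Big(\E\,\mathsf N(g)+u\sup_{\|y\|\le1}\mathsf N(y)\Big).
\]
\end{lemma}

The remaining facts are standard; see \cite[Chapters 4, 5 and 7]{V}.

\begin{lemma}\label{lem:std}\leavevmode
\begin{enumerate}
\item[(a)] For $G\in\R^{m\times s}$ with $m\le s$, each of the bounds $\|G\|\le\sqrt s+\sqrt m+u$ and $\sigma_{\min}(G)\ge\sqrt s-\sqrt m-u$ fails with probability at most $e^{-u^2/2}$.
\item[(b)] A standard normal vector is within distance $u$ of any given set of Gaussian measure at least $1/2$, except with probability $e^{-u^2/2}$.
\item[(c)] Let $(Y_i,Z_i)\in\R^k\times\R^k$ be independent and identically distributed, with bounded sub-Gaussian norms. With probability at least $1-2e^{-u}$,
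\[
\Big\|\frac1n\sum_iY_iZ_i^\top-\E Y_1Z_1^\top\Big\|\le C\Big(\sqrt{\frac{k+u}n}+\frac{k+u}n\Big).
\]
\end{enumerate}
\end{lemma}

\end{document}
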